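\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\cS{\mathcal{S}}
\def\dist{\mathrm{dist}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}. }

\begin{document}
\title{\bf Limit profiles of bistable reaction-diffusion equations with general initial conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which functions are large-time limits, in the locally uniform sense, of solutions of $u_t=u_{xx}+f(u)$ on the real line when $f$ is bistable. Any such limit lies on an entire solution. If $f$ is balanced, as in the Allen-Cahn equation, we prove that there is no other restriction. Indeed, for a generic initial condition tending at infinity to the unstable zero of $f$, the $\omega$-limit set is the whole global attractor. If $f$ is unbalanced, the limit profiles are the dominant state and the entire solutions which it does not invade, and a single solution has all the latter in its $\omega$-limit set.
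\end{abstract}

\section{Introduction}

We study the large-time behaviour of the solutions of
\begin{equation}\label{cauchy}
\left\{\begin{array}{rcll}
u_t&=&u_{xx}+f(u),&t>0,\ x\in\R,\\
u(0,x)&=&u_0(x),&x\in\R.
\end{array}\right.
\end{equation}
Two numbers $\alpha<0<\beta$ are given, and $f\in C^1([\alpha,\beta])$ is of bistable type:
$$\left\{\begin{array}{l}
f(\alpha)=f(0)=f(\beta)=0,\quad f'(\alpha)<0,\quad f'(\beta)<0,\\
f<0\hbox{ in }(\alpha,0),\quad f>0\hbox{ in }(0,\beta).
\end{array}\right.$$
Changing $u$ into $-u$ if necessary, we assume that $\int_\alpha^\beta f\ge0$. We call $f$ \emph{balanced} if this integral vanishes, and \emph{unbalanced} otherwise. The model balanced case is the Allen-Cahn nonlinearity $f(u)=u-u^3$. An initial condition is any measurable function $u_0:\R\to[\alpha,\beta]$, and all solutions take their values in $[\alpha,\beta]$. Unless otherwise stated, the convergence of solutions is locally uniform.

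\begin{defi}
A {\rm limit profile} of the solution $u$ of \eqref{cauchy} is a limit of $u(t_n,\cdot)$ along a sequence $t_n\to+\infty$. The set of these limits is denoted by $\omega(u_0)$. An {\rm entire solution} is a solution $U:\R^2\to[\alpha,\beta]$ of the equation in \eqref{cauchy}. The set of the values $U(0,\cdot)$ of all entire solutions is denoted by $\cA$.
\end{defi}

The set $\cA$ is the global attractor of \eqref{cauchy}. By parabolic estimates it is compact, its elements are uniformly Lipschitz continuous, and $\omega(u_0)\subset\cA$ for every $u_0$. We ask which elements of $\cA$ are limit profiles, and how large one set $\omega(u_0)$ can be.

On a bounded interval, with the usual boundary conditions, every solution converges to a steady state \cite{Ma,Ze}. On the line the energy may be infinite. Gallay and Slijep\v{c}evi\'c showed that part of the gradient structure survives.

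\begin{theo}\label{thGS}{\rm\cite{GS1,GS2}}
For every $u_0$, the set $\omega(u_0)$ contains a steady state.
\end{theo}

Several conditions are known under which $\omega(u_0)$ contains only steady states. This holds if $u_0-z$ has one sign, for some zero $z$ of $f$, and is compactly supported \cite{DM} or tends to $0$ at infinity \cite{MP1}. It also holds if $u_0$ has two different limits at $\pm\infty$ \cite{PP}. In the other direction, the coarsening analysis of Eckmann and Rougemont \cite{ER} suggested that limit profiles need not be stationary. Pol\'a\v{c}ik proved this for balanced and unbalanced $f$, including for some initial conditions which tend to $0$ at infinity \cite{P1,P2}. We refer to \cite{P3} for a survey.

These examples provide some nonstationary limit profiles. But $\cA$ is very large: it contains a continuum of periodic steady states, travelling fronts joining $0$ to $\alpha$ or $\beta$ with arbitrarily large speeds, and many superpositions of fronts or pulses \cite{CGN,dPG,MP2}. To the best of our knowledge, the problem of deciding which entire solutions occur in $\omega$-limit sets has remained open, even for the Allen-Cahn equation. We solve it for all bistable nonlinearities.

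Our first result deals with the balanced case. Let $X$ be the complete metric space of continuous functions $u_0:\R\to[\alpha,\beta]$ such that $u_0(\pm\infty)=0$, with the uniform distance.

\begin{theo}\label{th1}
Assume that $f$ is balanced. Let $(t_n,x_n)$ be any sequence in $(0,+\infty)\times\R$ with $t_n\to+\infty$. For all $u_0$ in a dense $G_\delta$ subset of $X$, the set of limit points of the sequence $u(t_n,x_n+\cdot)$ is equal to $\cA$. In particular,
$$\omega(u_0)=\cA\quad\hbox{for all $u_0$ in a dense $G_\delta$ subset of $X$.}$$
\end{theo}

Thus a typical solution in $X$ comes back infinitely often close to each periodic steady state, to each travelling front, and to every other entire solution. It does so in any countable family of moving frames at once. It also follows that a Lyapunov functional for \eqref{cauchy} which is continuous for the locally uniform convergence must be constant on $\cA$. There is no conflict with \cite{GS2}, where the solution is shown to spend most of its time near steady states.

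When $f$ is unbalanced, there is an obstruction. We say that a solution \emph{invades} if it converges to $\beta$ as $t\to+\infty$. Let $\cN$ be the set of all $\varphi\in\cA$ such that the solution starting from $\varphi$ does not invade. The next theorem says that invasion is the only obstruction.

\begin{theo}\label{th2}
Assume that $f$ is unbalanced. For every $u_0$, either $\omega(u_0)=\{\beta\}$ or $\omega(u_0)\subset\cN$. Furthermore, there is an initial condition such that $\omega(u_0)=\cN$. The set of all limit profiles is therefore $\cN\cup\{\beta\}$.
\end{theo}

Both theorems use a description of the attractor which is of independent interest. Set $Z=\{\alpha,\beta\}$ in the balanced case, $Z=\{\alpha\}$ in the unbalanced case, and
$$H(\varphi)=\int_\R\big(\varphi'^2+\dist(\varphi,Z)^2\big)\,dx.$$
Let $\cF$ be the set of entire solutions $V$ such that $\sup_{t\le0}H(V(t,\cdot))<+\infty$. As $t\to-\infty$, such a solution splits into finitely many kinks or pulses.

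\begin{theo}\label{th3}
{\rm(i)} If $f$ is balanced, then for any $\varphi\in\cA$ and any $\xi_1<\dots<\xi_k$ there is $V\in\cF$ with $V(0,\xi_j)=\varphi(\xi_j)$ for all $j$. In particular, $\{V(0,\cdot),\ V\in\cF\}$ is dense in $\cA$.

{\rm(ii)} If $f$ is unbalanced, the functions $V(0,\cdot)$, where $V\in\cF$ is nonconstant and converges uniformly to $\alpha$ as $t\to+\infty$, are dense in $\cN$.
\end{theo}

Let us comment on the proofs. We use widely separated scales, as in the construction by which Hamel and Sire \cite{HS} showed that an ignition front may have no asymptotic speed; see also \cite{CE} for the heat equation. Their initial condition alternates between two values on longer and longer intervals. Comparisons with fronts show that the solution forgets each interval, after which the next one dictates its behaviour. In our setting, each scale carries a block of finitely many plateaus, whose end points are unknowns. Three facts allow us to prescribe the outcome of a block. First, $k$ jumps can be placed so that the solution meets $k$ given conditions at a given time. Second, whatever was put earlier in a bounded region eventually adds no zeros to the solution. Third, an element of $\cF$ is determined by its crossings with a suitable level at a very negative time.

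The first fact is a nonlinear version of the Hobby-Rice theorem, and we use the same sphere of step functions as in its proof by Borsuk's theorem \cite{HR,Pi}. Degree theory and the zero number were combined earlier by Brunovsk\'y and Fiedler \cite{BF} to find connecting orbits on bounded intervals. The third fact reflects the slow manifolds of Carr and Pego \cite{CP} and of Fusco and Hale \cite{FH}, but we give a direct proof. The method is one-dimensional, and we do not treat multistable nonlinearities.

\section{General properties}

In this section, $f$ may be balanced or not. We first recall some classical results. We then study the class $\cF$ and prove the interpolation lemma. We often write $u(t)$ for $u(t,\cdot)$.

\subsection{Some classical tools}

Let $M=\max|f'|$ and let $G$ be the heat kernel. Any two solutions satisfy
\begin{equation}\label{lip}
|u-\tilde u|(t,x)\le e^{Mt}\int_\R G(t,x-y)\,|u_0-\tilde u_0|(y)\,dy.
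\end{equation}
If $u_0=\tilde u_0$ in $(x-d,x+d)$, the right-hand side is at most $2(\beta-\alpha)e^{(M+1)t-d}$. The derivatives $u_t$, $u_x$, $u_{xx}$ are bounded and H\"older continuous for $t\ge1$, uniformly in $u_0$. Hence any sequence $u^n(t_n+\cdot,x_n+\cdot)$ with $t_n\to+\infty$ has a subsequence converging in $C^1_{loc}$ to an entire solution. Likewise, by compactness and uniqueness, weak-$*$ convergence of initial conditions implies $C^1_{loc}$ convergence of the solutions for $t>0$.

We count zeros with the following weights. A simple zero counts for $1$. A multiple zero counts for $2$ if the function does not change sign there, and for $3$ otherwise.

\begin{theo}\label{sturm}{\rm\cite{An,DGM}}
Let $w\not\equiv0$ be a bounded solution of $w_t=w_{xx}+c(t,x)w$ in $(0,T]\times\R$, with $c$ bounded. Assume that $w(0)$ is piecewise continuous and changes sign at most $k$ times. Then $w(t)$ has at most $k$ zeros for each $t\in(0,T]$. If it has exactly $k$ zeros, then its sign on the left of them is the first sign taken by $w(0)$. The bound on the number of zeros also holds in a half-line, provided that $w$ is continuous and nonzero at the end point for $0\le t\le T$.
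\end{theo}

Discontinuous data are covered by approximation with continuous data having the same sequence of signs.

Next, set
$$W(s)=-\int_\alpha^sf,\qquad E(\varphi)=\int_\R\Big(\frac{\varphi'^2}{2}+W(\varphi)\Big)dx.$$
Let $\cS$ be the set of steady states $p$ with $H(p)<+\infty$. It consists of the constants in $Z$ and of nonconstant states, which we call \emph{layers}.

In the balanced case, $W$ is comparable to $\dist(\cdot,Z)^2$, so that $E$ is comparable to $H$. The layers are the monotone \emph{kinks} joining $\alpha$ and $\beta$. A kink has $\nu=1$ zero, called its centre, and its energy is $E_0=\int_\alpha^\beta\sqrt{2W}$.

In the unbalanced case, there is $q\in(0,\beta)$ with $W>0$ in $(\alpha,q)$ and $W(q)=0$. The layers are the \emph{pulses} $Q(\cdot-a)$, with centre $a$, where $Q$ is even, $Q(0)=q$, $Q''(0)<0$, $Q'<0$ in $(0,+\infty)$ and $Q(\pm\infty)=\alpha$. A pulse has $\nu=2$ zeros, and its energy is $E_0=2\int_\alpha^q\sqrt{2W}$.

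\begin{theo}\label{known}{\rm\cite{DM,FM}}
{\rm(i)} Let $f$ be balanced. If $u_0$ is a negative constant on a half-line and a positive constant on its complement, then $u(t)$ converges uniformly to a kink.

{\rm(ii)} Let $f$ be unbalanced. There is $\ell>0$ such that the solution starting from $q/2$ in $[0,\ell]$ and $\alpha$ elsewhere invades. If $u_0-\alpha$ is compactly supported, then either $u$ invades, or it converges uniformly to $\alpha$ or to a pulse.
\end{theo}

Lastly, we recall the spectrum of $\partial_{xx}+f'(p)$, $p\in\cS$, in the space of bounded uniformly continuous functions \cite[Section 5.4]{He}. There is $\kappa>0$ such that it lies in $\{\mathrm{Re}\,\lambda\le-2\kappa\}$, with two exceptions. If $p$ is a layer, $0$ is a simple eigenvalue, with eigenfunction $p'$. If $p$ is a pulse, there is also one simple eigenvalue $\gamma>0$, whose eigenfunction $\psi$ is positive and even about the centre of $p$. Consequently, a solution of $z_t=z_{xx}+f'(p)z$ in $\R^2$, such that $\|z(t)\|_\infty$ is locally bounded and is $O(e^{-\kappa t})$ as $t\to-\infty$, has the form
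\begin{equation}\label{liouville}
z(t,x)=a\,p'(x)+b\,e^{\gamma t}\psi(x),
\end{equation}
where the last term is present only for pulses.

\subsection{Entire solutions with finitely many layers}

Let $V\in\cF$. Multiplying the equation by $V_t\,\chi(x/n)^2$, with $\chi$ a cut-off function, and letting $n\to+\infty$, we get
\begin{equation}\label{energy}
E(V(t_1))-E(V(t_2))=\int_{t_1}^{t_2}\!\!\int_\R V_t^2\quad\hbox{for }t_1<t_2\le0.
\end{equation}
In particular $\int_{-\infty}^0\int_\R V_t^2$ is finite. We call a sequence $(V_n)$ in $\cF$ \emph{quiet} if $H(V_n(t))$ is bounded uniformly in $n$ and $t\le0$, and if $\int_{-\infty}^0\int_\R(\partial_tV_n)^2\to0$. For a quiet sequence, every limit of $V_n(t_n+\cdot,x_n+\cdot)$ with $t_n\le0$ belongs to $\cS$. For instance, $(V(\tau_n+\cdot,\cdot))$ is quiet whenever $\tau_n\to-\infty$.

\begin{lem}\label{structure}
Let $V\in\cF$. There are an integer $m=m(V)\ge0$ and points $x_1(t)<\dots<x_m(t)$ such that, as $t\to-\infty$:

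{\rm(a)} $x_{j+1}(t)-x_j(t)\to+\infty$, and $V(t,x_j(t)+\cdot)$ converges in $C^1_{loc}$ to a layer centred at $0$;

{\rm(b)} $\dist(V(t,x),Z)+|V_x(t,x)|\to0$ if, in addition, $x$ moves infinitely far from all the points $x_j(t)$;

{\rm(c)} $E(V(t))\to mE_0$.

\noindent In particular, $V(t)$ has exactly $\nu m$ zeros, all simple, for $t$ negative enough. If $m=0$, then $V$ is constant.
\end{lem}

\pf Given $r,\delta>0$, for $t$ negative enough the restriction of $V(t)$ to any interval of length $r$ is $\delta$-close in $C^1$ to that of an element of $\cS$. Hence the zeros of $V(t)$ are simple, they belong to approximate layers, and the distances between these layers tend to $+\infty$. Each layer contributes a fixed amount to $H(V(t))$, so the number of zeros is bounded. By Theorem~\ref{sturm} it is monotone in $t$, hence constant near $-\infty$. This gives (a) and (b).

By \eqref{energy}, there are times $t_n\to-\infty$ with $\|V_t(t_n)\|_{L^2}\to0$. Let $r$ be large, and let $I$ be a component of the complement of the intervals $[x_j(t_n)-r,x_j(t_n)+r]$. In $I$, the function $V(t_n)$ is close to one point $z\in Z$, and $f'(z)<0$. Multiplying the equation by $V-z$ and integrating over $I$ gives
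$$\int_I\big(V_x^2+(V-z)^2\big)\le C\sum_{\partial I}|V_x|\,|V-z|+C\,\|V_t(t_n)\|_{L^2}\|V(t_n)-z\|_{L^2(I)}.$$
The right-hand side tends to $0$ as $n\to+\infty$ and then $r\to+\infty$. So $E(V(t_n))\to mE_0$, and (c) follows by monotonicity. If $m=0$, then $V(t)$ tends uniformly to a stable constant as $t\to-\infty$, and $V$ equals this constant by comparison.\fin

The next lemma will allow us to recognize an element of $\cF$ from finitely many conditions.

\begin{lem}\label{rigid}
Let $(V_n)$ and $(\tilde V_n)$ be quiet sequences, and let $w_n=V_n-\tilde V_n$. Assume that:

{\rm(a)} $\|w_n(0)\|_\infty\to0$;

{\rm(b)} whenever $V_n(0,x_n+\cdot)$ converges along a subsequence to a layer, $w_n(0,x_n+\cdot)$ has $\nu$ distinct zeros tending to the centre of this layer.

\noindent Then $V_n\equiv\tilde V_n$ for $n$ large.
\end{lem}

\pf Otherwise, along a subsequence,
$$M_n=\sup_{t\le0,\ x\in\R}e^{\kappa t}|w_n(t,x)|>0.$$
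Pick $t_n\le0$ and $x_n$ such that $a_n=|w_n(t_n,x_n)|$ satisfies $e^{\kappa t_n}a_n\ge M_n/2$, and set
$$z_n(t,x)=\frac{w_n(t_n+t,x_n+x)}{a_n}.$$
Then $|z_n(0,0)|=1$ and $|z_n|\le2e^{-\kappa t}$ for $t\le-t_n$. Also $|z_n|\le2e^{Mt}$ for $t\ge0$, by \eqref{lip}. The functions $z_n$ solve linear equations with uniformly bounded coefficients. After extraction, $z_n\to z\not\equiv0$ in $C^1_{loc}$ with respect to $x$, locally uniformly in $t$. We may also assume that $-t_n\to\tau\in[0,+\infty]$, that $a_n$ converges, and that $V_n$ and $\tilde V_n$, shifted by $(t_n,x_n)$, converge to some $p,\tilde p\in\cS$. Note that $|z|\le2e^{-\kappa t}$ for $t<\tau$.

Assume first that $\lim a_n>0$. Then $z$ is a multiple of $p-\tilde p$, so it does not depend on $t$. This forces $\tau<+\infty$. But then $z(\tau)=0$ by (a), which is a contradiction.

Assume now that $a_n\to0$. Then $p=\tilde p$ and $z_t=z_{xx}+f'(p)z$. Thus $z$ has the form \eqref{liouville}, and $p$ is a layer. Such a function does not decay as $t\to+\infty$, so again $\tau<+\infty$. Hence $V_n(0,x_n+\cdot)\to p$, and (b) applies. If $p$ is a kink, $z(\tau)$ vanishes at its centre, where $p'\ne0$. If $p$ is a pulse, both $z(\tau)$ and $z_x(\tau)$ vanish at its centre, where $p'=\psi'=0$, $\psi>0$ and $p''<0$. In both cases \eqref{liouville} gives $z\equiv0$, which is a contradiction.\fin

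\subsection{Interpolation by step-like initial conditions}

Let $k\ge1$ and let $\sigma=(\sigma_0,\dots,\sigma_k)$ belong to the unit sphere $S^k$. Cut $(0,1)$ into consecutive intervals of lengths $\sigma_0^2,\dots,\sigma_k^2$, and give the $j$-th one the sign of $\sigma_j$. A fixed increasing homeomorphism from $(0,1)$ onto $\R$ turns this into a step function $s_\sigma:\R\to\{-1,1\}$. The map $\sigma\mapsto s_\sigma$ is odd, and it is continuous in $L^1_{loc}$. The function $s_\sigma$ has at most $k$ jumps, and at most $k-1$ on the equator $\{\sigma_0=0\}$. Off the equator, it has the sign of $\sigma_0$ near $-\infty$. Given $\eps\in(0,1]$, set
$$h_\sigma=\eps\beta\ \hbox{ where }s_\sigma=1,\qquad h_\sigma=\eps\alpha\ \hbox{ where }s_\sigma=-1.$$
Let $\mathcal I:C^1(\R)\to\R^k$ be either of the maps
\begin{equation}\label{cond}
\mathcal Iw=\big(w(\xi_j)\big)_{1\le j\le k}\qquad\hbox{or}\qquad\mathcal Iw=\big(w(\xi_j),w'(\xi_j)\big)_{1\le j\le k/2},
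\end{equation}
where the $\xi_j$ are distinct, and $k$ is even in the second case. If $\mathcal Iw=0$, then $w$ has at least $k$ zeros.

\begin{lem}\label{interp}
Let $T>0$, and let $U$ be a solution with $\eps\alpha<U(0)<\eps\beta$ in $\R$. Let $u^{\sigma,\lambda}$ be solutions whose initial conditions depend weakly-$*$ continuously on $(\sigma,\lambda)\in S^k\times[0,1]$ and equal $h_\sigma$ for $\lambda=0$. Set
$$\Phi_\lambda(\sigma)=\mathcal I\big(u^{\sigma,\lambda}(T)-U(T)\big).$$
Then $\Phi_0$ has a zero in each of the hemispheres $\{\sigma_0>0\}$ and $\{\sigma_0<0\}$. The same holds for $\Phi_1$ if no $\Phi_\lambda$, $0<\lambda\le1$, vanishes on the equator.
\end{lem}

\pf The difference $u^{\sigma,0}-U$ solves $w_t=w_{xx}+c^\sigma w$, where
$$c^\sigma=\int_0^1f'\big(U+r(u^{\sigma,0}-U)\big)\,dr.$$
For $\theta\in[0,1]$, let $w^{\sigma,\theta}$ be the bounded solution of
$$w_t=w_{xx}+\theta c^\sigma w,\qquad w(0)=\theta\,(h_\sigma-U(0))+(1-\theta)\,s_\sigma.$$
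The vector $\mathcal Iw^{\sigma,\theta}(T)$ is continuous in $(\sigma,\theta)$. It equals $\Phi_0(\sigma)$ for $\theta=1$, and it is odd in $\sigma$ for $\theta=0$. The initial condition always has the sign of $s_\sigma$. By Theorem~\ref{sturm}, $w^{\sigma,\theta}(T)$ has at most $k-1$ zeros when $\sigma$ is on the equator, so the vector does not vanish there.

On the equator, $\Phi_0$ is therefore homotopic in $\R^k\setminus\{0\}$ to an odd map. So is $\Phi_1$ under the additional assumption. Each closed hemisphere is a $k$-dimensional ball bounded by the equator, and Borsuk's theorem gives the conclusion.\fin

\section{Solutions for which $\omega(u_0)=\cA$}

In this section, $f$ is balanced. We prove Theorems~\ref{th3}(i) and \ref{th1}, the latter up to a key lemma which is established in Subsection~\ref{seckey}.

\subsection{Proof of Theorems \ref{th3}(i) and \ref{th1}}

\subsubsection*{A class of initial conditions}

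For $k\ge0$, $R\ge0$ and $\eps\in(0,1]$, let $\cD(k,R,\eps)$ be the set of initial conditions which coincide, outside some interval of length $2R$, with a step function having at most $k$ jumps and taking only the values $\eps\alpha$ and $\eps\beta$. These data have infinite energy when $\eps<1$, but their limit profiles do not.

\begin{lem}\label{finite}
Let $u_0^n\in\cD(k,R,\eps)$, $t_n\to+\infty$ and $x_n\in\R$. Then every limit of $u^n(t_n+\cdot,x_n+\cdot)$ belongs to $\cF$.
\end{lem}

\pf Let $u_0\in\cD(k,R,\eps)$. The constants below depend only on $f,k,R,\eps$. Let $d(x)$ be the distance from $x$ to the union of the exceptional interval and the jump points. Set $c=M+2$ and $e=u_x^2/2+W(u)$.

The solutions of $y'=f(y)$ starting from $\eps\alpha$ and $\eps\beta$ converge exponentially to $\alpha$ and $\beta$. Comparing $u$ with them through \eqref{lip}, we find $\mu>0$ such that $\dist(u,Z)\le Ce^{-\mu t}$ when $t\ge1/2$ and $d(x)\ge ct-1$. Interior estimates then give
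\begin{equation}\label{far}
e+|u_x|\le Ce^{-\mu t}\quad\hbox{when }t\ge1\hbox{ and }d(x)\ge ct.
\end{equation}
Let $\zeta=\min\big(1,(ct+1-d(x))^+\big)$. Its derivatives are bounded, and they are supported in $\{ct\le d\le ct+1\}$, which has measure at most $2(k+1)$. Since $u_t$ is bounded for $t\ge1$,
$$\frac{d}{dt}\int\zeta e=\int\zeta_te-\int\zeta_xu_xu_t-\int\zeta u_t^2\le Ce^{-\mu t}.$$
Moreover $\int\zeta e\le C$ at $t=1$, hence for all $t\ge1$. With \eqref{far}, this gives $\int_Ie\le C+C|I|e^{-\mu t}$ for every bounded interval $I$. Any limit $V$ thus satisfies $E(V(t))\le C$ for all $t$.\fin

\subsubsection*{Proof of Theorem \ref{th3}(i)}

Let $U$ be an entire solution with $U(0)=\varphi$. The constants $\alpha$ and $\beta$ belong to $\cF$, so we may assume that $\alpha<U<\beta$, by the strong maximum principle. For $T>0$, apply Lemma~\ref{interp} with $\eps=1$, with the reference solution $U(\cdot-T,\cdot)$ and with the first map in \eqref{cond}. We get a solution $u^T$, with initial condition in $\cD(k,0,1)$, such that $u^T(T,\xi_j)=\varphi(\xi_j)$ for all $j$. By Lemma~\ref{finite}, any limit $V$ of $u^T(T+\cdot,\cdot)$ as $T\to+\infty$ has the required properties. Density follows by taking fine grids, since the elements of $\cA$ are uniformly Lipschitz continuous.\fin

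\subsubsection*{The key lemma}

The following lemma says that an arbitrarily small tail can steer the solution to any element of $\cF$, whatever the initial condition is in a given bounded interval.

\begin{lem}\label{key}
Let $V\in\cF$ be nonconstant, and let $R>0$, $\eps\in(0,1]$ and $\delta>0$. There is $T_0$ with the following property. For every $T\ge T_0$, every interval $I$ of length $2R$ and every measurable $g:I\to[\alpha,\beta]$, there is an initial condition which equals $g$ in $I$, which is a step function with values in $\{\eps\alpha,\eps\beta\}$ outside $I$, and for which
$$|u(T,x)-V(0,x)|<\delta\quad\hbox{for }|x|\le1/\delta.$$
\end{lem}

\subsubsection*{End of the proof of Theorem \ref{th1}}

The constants $\alpha$ and $\beta$ are limits of translates of a kink. By Theorem~\ref{th3}(i), there is therefore a sequence of nonconstant solutions $V_i\in\cF$ whose values at time $0$ are dense in $\cA$. For $i,j\ge1$, let $O_{ij}$ be the set of all $u_0\in X$ such that, for some $n\ge j$,
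$$\max_{|x|\le j}|u(t_n,x_n+x)-V_i(0,x)|<\frac1j.$$
This set is open by \eqref{lip}. Let us show that it is dense.

Take $u_0\in X$ and $\eps\in(0,1]$. Set $\eps'=\eps(\beta-\alpha)$, and choose $R$ such that $|u_0|\le\eps'$ outside $(-R,R)$. The time $T_0$ in Lemma~\ref{key} does not depend on the position of $I$. We may thus apply the lemma with $T=t_n$, for some large $n$, in the frame centred at $x_n$. We get an initial condition which equals $u_0$ in $[-R,R]$, is a step function bounded by $\eps'$ elsewhere, and satisfies the above inequality. It is the almost everywhere limit of elements of $X$ which equal $u_0$ in $[-R,R]$ and are bounded by $\eps'$ elsewhere. By \eqref{lip}, one of these belongs to $O_{ij}$, and its distance to $u_0$ is at most $2\eps'$.

By Baire's theorem, $\bigcap_{i,j}O_{ij}$ is a dense $G_\delta$ subset of $X$. For $u_0$ in this set, every $V_i(0)$ is a limit point of $u(t_n,x_n+\cdot)$. The set of limit points is closed and contained in $\cA$, so it equals $\cA$. The last assertion of the theorem is the case $x_n=0$.\fin

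\subsection{Proof of Lemma \ref{key}}\label{seckey}

\step{Step 1: the exceptional interval eventually adds no zeros}
We claim that, given $k,R,\eps$, there is $T_1$ such that
\begin{equation}\label{forget}
u(t)\hbox{ has at most $k$ zeros, for all }t\ge T_1\hbox{ and }u_0\in\cD(k,R,\eps).
\end{equation}
Otherwise there are $u_0^n\in\cD(k,R,\eps)$ and $T_n\to+\infty$ such that $u^n(T_n)$ has more than $k$ zeros. After translations, the exceptional interval is $[-R,R]$. Let $s^n$ be the associated step functions. After extraction, the number of their jumps is constant, each jump point converges in $[-\infty,+\infty]$, and $u_0^n$ converges weakly-$*$ to some $u_0^\infty\in\cD(k,R,\eps)$.

Near each of $\pm\infty$, the function $u_0^\infty$ is a nonzero constant. Suppose for instance that it equals $\eps\beta$ near $+\infty$. It is then above a step function with one jump from $\alpha$ to $\eps\beta$. By Theorem~\ref{known}(i), $u^\infty\ge\beta/2$ when $t$ and $x$ are both large. On bounded time intervals, \eqref{lip} gives $u^\infty\ge\eps\beta/2$ for large $x$. The other cases are similar. Hence there are $\Lambda,\eta>0$ such that
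$$|u^\infty(t,x)|\ge\eta\quad\hbox{for }t\ge0,\ |x|\ge\Lambda.$$
We take $\Lambda$ so large that $(-\Lambda+1,\Lambda-1)$ contains $[-R,R]$ and all finite limits of jump points.

Let $U$ be a limit of $u^\infty(t_j+\cdot,\cdot)$, with $t_j\to+\infty$. Then $U\in\cF$ by Lemma~\ref{finite}, and all its zeros lie in $[-\Lambda,\Lambda]$. Lemma~\ref{structure} gives $m(U)\le1$. There is thus a time $t^*>0$ at which $u^\infty$ has at most one zero in $[-\Lambda,\Lambda]$, and this zero is simple. The same is true of $u^n(t^*)$ for $n$ large.

For $n$ large, $u^n(t,\pm\Lambda)$ also does not vanish for $0\le t\le t^*$. This follows from \eqref{lip} for small $t$, and from the convergence to $u^\infty$ for the other times. If $u^n(t^*)$ has a zero in $[-\Lambda,\Lambda]$, its signs at $\pm\Lambda$ are opposite, and so $s^n$ has a jump in this interval. In each of the two outer half-lines, Theorem~\ref{sturm} bounds the number of zeros of $u^n(t^*)$ by the number of jumps of $s^n$ there. Altogether $u^n(t^*)$ has at most $k$ zeros. Then so does $u^n(T_n)$, which is a contradiction.

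\step{Step 2: $V$ is determined by its zeros}
Let $m=m(V)\ge1$. We claim that there is $\tau<0$ such that $V(\tau)$ has exactly $m$ zeros, all simple, and such that $V(\tau+\cdot,\cdot)$ is the only $\tilde V\in\cF$ satisfying
\begin{equation}\label{same}
\tilde V(t)\hbox{ changes sign at most $m$ times for each }t,\qquad\tilde V(0)\,V(\tau)\ge0\ \hbox{ in }\R.
\end{equation}
Otherwise there are $\tau_n\to-\infty$ and $\tilde V_n\in\cF$ which satisfy \eqref{same} with $\tau=\tau_n$ and differ from $V_n=V(\tau_n+\cdot,\cdot)$. By Lemma~\ref{structure}, $m(\tilde V_n)\le m$, so that $E(\tilde V_n(t))\le mE_0$ for $t\le0$.

The zeros of $V_n(0)$ divide $\R$ into $m+1$ intervals, whose lengths are infinite or tend to $+\infty$. By the energy bound, each of them contains a point where $W(\tilde V_n(0))=o(1)$. By \eqref{same}, the values of $\tilde V_n(0)$ at these points are alternately close to $\alpha$ and to $\beta$. The inequality $\varphi'^2/2+W(\varphi)\ge|\varphi'|\sqrt{2W(\varphi)}$ yields
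$$E(\tilde V_n(0))\ge mE_0-o(1).$$
By \eqref{energy}, the sequence $(\tilde V_n)$ is quiet. So is $(V_n)$.

Two elements of $\cS$ whose product is nonnegative coincide. Hence $V_n(0,x_n+\cdot)$ and $\tilde V_n(0,x_n+\cdot)$ have the same limits for every sequence $(x_n)$, which gives assumption (a) of Lemma~\ref{rigid}. Assumption (b) holds because $\tilde V_n(0)$ vanishes wherever $V_n(0)$ changes sign. Thus $\tilde V_n\equiv V_n$ for $n$ large, which is a contradiction.

\step{Step 3: choice of the jumps}
Fix $\tau$ as in Step 2, and let $\xi_1<\dots<\xi_m$ be the zeros of $V(\tau)$. Let $T+\tau$ be larger than the times $T_1$ in \eqref{forget} for $k=m-1$ and $k=m$. Given $I$ and $g$, set for $(\sigma,\lambda)\in S^m\times[0,1]$
$$u_0^{\sigma,\lambda}=\lambda g+(1-\lambda)h_\sigma\ \hbox{ in }I,\qquad u_0^{\sigma,\lambda}=h_\sigma\ \hbox{ outside }I.$$
We apply Lemma~\ref{interp} at time $T+\tau$, with the reference solution $0$ and the points $\xi_j$. On the equator $u_0^{\sigma,\lambda}\in\cD(m-1,R,\eps)$, so $\Phi_\lambda$ does not vanish there, by \eqref{forget}. We obtain $\sigma$, with $\sigma_0$ of the sign of $V(\tau,-\infty)$, such that $u=u^{\sigma,1}$ vanishes at all the points $(T+\tau,\xi_j)$.

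By \eqref{forget}, these are the only zeros of $u(T+\tau)$, and they are simple. By \eqref{lip}, $u(T+\tau)$ has the sign of $\sigma_0$ near $-\infty$. Therefore $u(T+\tau)\,V(\tau)\ge0$ in $\R$.

Finally, take any sequences $T_n\to+\infty$, $I_n$ and $g_n$, and let $u^n$ be the corresponding solutions. Every limit of $u^n(T_n+\tau+\cdot,\cdot)$ belongs to $\cF$ by Lemma~\ref{finite}, and it satisfies \eqref{same}. By Step 2, it equals $V(\tau+\cdot,\cdot)$. Hence $u^n(T_n)\to V(0)$, and the lemma follows.\fin

\section{Solutions for which $\omega(u_0)=\cN$}

In this section, $f$ is unbalanced and $\eps=1$. The plan is the same, but we must also prevent invasion at every stage. We say that a solution \emph{dies out} if it converges uniformly to $\alpha$ as $t\to+\infty$. By comparison, this happens as soon as $\sup_\R u(t)<0$ for some $t$.

\subsection{Proof of Theorems \ref{th3}(ii) and \ref{th2}}

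\subsubsection*{First estimates}

By Theorem~\ref{known}(ii) and comparison, a solution invades if it is at least $q/2$ on an interval of length $\ell$ at some time. Moreover, for each $L>0$ there is $s(L)$ such that
\begin{equation}\label{invade}
u(t)\ge\frac q2\ \hbox{ in }[a,a+\ell]\quad\Longrightarrow\quad u(t+s)>q\ \hbox{ in }[a-L,a+L]\ \hbox{ for }s\ge s(L).
\end{equation}
Invasion is thus stable under small weak-$*$ perturbations of the initial condition. It follows that $\cN$ is compact. It also follows that $u$ invades if one of its limit profiles is not in $\cN$. This is the first assertion of Theorem~\ref{th2}.

For $b\in(0,q)$, let $y_b$ solve $y'=f(y)$ with $y_b(0)=b$. It is positive, and it tends to $0$ as $t\to-\infty$.

\begin{lem}\label{bound}
Let $u_0$ be a step function with values in $\{\alpha,\beta\}$ and at most $k$ jumps. Assume that $\{u(t)\ge q/2\}$ contains no interval of length $\ell$, for $0\le t\le T$. Then $H(u(t))\le C$ for $1\le t\le T$, where $C$ depends only on $f$ and $k$.
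\end{lem}

\pf The set $\{u_0=\beta\}$ has measure at most $k\ell$. Hence $E(u(t))\le E(u(1))\le C$ for $t\ge1$. Theorem~\ref{sturm}, applied to $u-y_{q/2}(\cdot-t)$, shows that $u(t)-q/2$ has at most $k$ zeros. So $\{u(t)\ge q/2\}$ has measure at most $k\ell$. Since $W(s)\ge c\,(s-\alpha)^2$ in $[\alpha,q/2]$ for some $c>0$, the bound on $H$ follows.\fin

\subsubsection*{Proof of Theorem \ref{th3}(ii)}

The constant $\alpha$ is a limit of pulses, which belong to $\cN$. It is therefore enough to approximate $\varphi=U(0)\in\cN$, where $U$ is entire and $\alpha<U<\beta$. Let $L>0$ and $0<\delta<\min_{[-L,L]}(\varphi-\alpha)$. Choose points $\xi_1,\dots,\xi_m$ in $[-L,L]$ such that any element of $\cA$ which agrees with $\varphi$ at these points is $\delta$-close to $\varphi$ in $[-L,L]$.

\step{Step 1: interpolation from below}
Apply Lemma~\ref{interp} with $k=2m$, the reference solution $U(\cdot-T,\cdot)$ and the second map in \eqref{cond}. We get $\sigma$ with $\sigma_0<0$ such that the solution $u^T$ starting from $h_\sigma$ is tangent to $\varphi$, at time $T$, at each $\xi_j$. By Theorem~\ref{sturm}, $u^T(T)-\varphi$ has no other zero, it does not change sign at any $\xi_j$, and it is negative on the left. Thus $u^T(T)\le\varphi$, and $u^T$ does not invade. Lemma~\ref{bound} then gives $H(u^T(t))\le C$ for all $t\ge1$.

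Let $\underline u^T$ be the solution starting from $\alpha+\lambda(h_\sigma-\alpha)$. By continuity, we can choose $\lambda\in(0,1)$ such that $\max_{[-L,L]}\big(u^T(T)-\underline u^T(T)\big)=\delta$. Letting $T\to+\infty$ along a sequence, we get entire solutions $\underline V\le V$ such that
$$V(0,\xi_j)=\varphi(\xi_j),\qquad\max_{[-L,L]}\big(V(0)-\underline V(0)\big)=\delta.$$
The quantity $H(V(t))$ is bounded for $t\in\R$. So is $H(\underline V(t))$, by comparison and parabolic smoothing. The function $\underline V(0)$ is $2\delta$-close to $\varphi$ in $[-L,L]$. It is nonconstant, because $\underline V(0,\xi_1)>\alpha$. It remains to prove that $\underline V$ dies out.

\step{Step 2: $\underline V$ dies out}
Assume not, so that $\sup_\R\underline V(t)\ge0$ for all $t$. The identity \eqref{energy} now holds for all times. Hence all limits of shifts of $V$ and $\underline V$ along times $t_n\to+\infty$ belong to $\cS$. In particular, the compact set $P(t)=\{\underline V(t)\ge q/2\}$ is nonempty for large $t$. The function $w=V-\underline V$ is positive for $t>0$. Set $\rho(t)=\max_{P(t)}w(t)$.

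Let $t_n\to+\infty$, and let $\rho(t_n)$ be attained at $x_n$. After extraction, $\underline V(t_n+\cdot,x_n+\cdot)$ converges to a pulse $Q(\cdot-a)$ with $Q(a)\ge q/2$. The corresponding limit of $V$ is an element of $\cS$ above this pulse, so it is the same pulse. The coefficient of the linear equation for $w(t_n+\cdot,x_n+a+\cdot)$ thus converges to $f'(Q)$.

Fix $r$ so large that the principal Dirichlet eigenvalue $\gamma_1$ of $\partial_{xx}+f'(Q)$ in $(-r,r)$ is positive. By the Harnack inequality, $w(t_n+1,x_n+a+\cdot)\ge c\,\rho(t_n)$ in $[-r,r]$, where $c>0$ depends only on $f$ and $r$. Comparison with the principal eigenfunction gives, for each fixed $S>1$ and for $n$ large,
$$\rho(t_n+S)\ge w(t_n+S,x_n+a)\ge c\,e^{\gamma_1(S-1)/2}\rho(t_n).$$
For a suitable $S$, we conclude that $\rho(t+S)\ge2\rho(t)$ for all large $t$. This is impossible, since $\rho$ is positive and bounded.\fin

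\subsubsection*{The key lemma}

Call a step function \emph{admissible} if its values are in $\{\alpha,\beta\}$, if it equals $\alpha$ near $\pm\infty$, and if the solution starting from it dies out.

\begin{lem}\label{key2}
Let $V\in\cF$ be nonconstant and die out. Let $g$ be admissible and equal to $\alpha$ outside $[-R,R]$, and let $\delta>0$. For all $T$ large enough, there is an admissible $u_0$, equal to $g$ in $[-R,R]$, such that $\|u(T)-V(0)\|_\infty<\delta$.
\end{lem}

\subsubsection*{End of the proof of Theorem \ref{th2}}

By Theorem~\ref{th3}(ii), we can choose solutions $V_j$ as in Lemma~\ref{key2} such that every element of $\cN$ is a limit point of $(V_j(0))$. Start with $g_0=\alpha$ and $R_0=1$. Given $g_{j-1}$ and $R_{j-1}$, the lemma provides a time $T_j\ge j$ and an admissible $g_j$, equal to $g_{j-1}$ in $[-R_{j-1},R_{j-1}]$, whose solution is $1/j$-close to $V_j(0)$ at time $T_j$. By \eqref{lip}, there is $R_j\ge R_{j-1}+1$ such that $g_j=\alpha$ outside $[-R_j,R_j]$, and such that
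$$\max_{|x|\le j}|u(T_j,x)-V_j(0,x)|\le\frac2j$$
for every initial condition equal to $g_j$ in $[-R_j,R_j]$. The limit $u_0$ of the functions $g_j$ satisfies all these inequalities. Thus $\omega(u_0)\supset\cN$, and equality follows from the first assertion of the theorem.\fin

\subsection{Proof of Lemma \ref{key2}}

For a step function $s$ with values in $\{\alpha,\beta\}$ and for $\lambda\in[0,1]$, we consider the initial condition
\begin{equation}\label{family}
u_0=\lambda g+(1-\lambda)s\ \hbox{ in }[-R,R],\qquad u_0=s\ \hbox{ elsewhere}.
\end{equation}

\step{Step 1: either there is invasion, or $g$ adds no zeros}
Fix $k$, $L>0$ and $b\in(0,q)$. We claim that, for $T$ large, for all $\lambda$ and for all $s$ with at most $k$ jumps,
\begin{equation}\label{alt}
\begin{array}{l}
\hbox{either $u(T)>q$ in $[-L,L]$,}\\
\hbox{or $u(t)-y_b(t-T)$ has at most $k$ zeros for all $t\ge T/2$.}
\end{array}
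\end{equation}
Suppose that this fails for some $T_n\to+\infty$, $\lambda_n$ and $s^n$. As in Subsection~\ref{seckey}, we may assume that the jump points converge in $[-\infty,+\infty]$ and that $u^n\to u^\infty$. If $u^\infty$ invades, then \eqref{invade} gives the first alternative for $n$ large. So $u^\infty$ does not invade. Then $u_0^\infty=\alpha$ near $\pm\infty$, and $u^\infty$ converges uniformly to $\alpha$ or to a pulse, by Theorem~\ref{known}(ii).

Choose $\Lambda$ such that $u^\infty\le\alpha/2$ for $t\ge0$ and $|x|\ge\Lambda$, and such that $(-\Lambda+1,\Lambda-1)$ contains $[-R,R]$ and all finite limits of jump points. For $n$ large, the number $k_0$ of jumps of $s^n$ in $[-\Lambda,\Lambda]$ is constant and even. If $k_0=0$, then $u_0^\infty\le g$ and $u^\infty$ dies out. If $k_0\ge2$, we use that a pulse has two simple zeros. In both cases there is $t^*>0$ such that $u^\infty(t^*)$ has at most $k_0$ zeros, all simple.

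Now $y_b(t-T_n)\to0$ uniformly in $[0,t^*]$. For $n$ large, the function $u^n(t^*)-y_b(t^*-T_n)$ therefore has at most $k_0$ zeros in $[-\Lambda,\Lambda]$. Moreover $u^n(t,\pm\Lambda)<0<y_b(t-T_n)$ for $0\le t\le t^*$, so Theorem~\ref{sturm} allows at most $k-k_0$ zeros in the two outer half-lines. The second alternative follows, which is a contradiction.

\step{Step 2: choice of the jumps}
Let $m=m(V)\ge1$. Consider a pair $(\tau,b)$, with $\tau<0$ and $b\in(0,q)$, such that $V(\tau)-b$ has exactly $2m$ zeros $\xi_1<\dots<\xi_{2m}$, all simple, with $\xi_{2j}-\xi_{2j-1}<1$. By Lemma~\ref{structure}, there are such pairs $(\tau_n,b_n)$ with
\begin{equation}\label{pairs}
\tau_n\to-\infty,\qquad b_n\to q,\qquad\xi^n_{2j}-\xi^n_{2j-1}\to0.
\end{equation}

Fix one pair and take $L>\max|\xi_j|$. We apply Lemma~\ref{interp} with $k=2m$, the reference solution $y_b(\cdot-T)$, the first map in \eqref{cond}, and the family \eqref{family} with $s=h_\sigma$. At a zero of $\Phi_\lambda$, the first alternative in \eqref{alt} fails, since $b<q$. For $T$ large, the second one, with $k=2m-1$, excludes zeros on the equator. We obtain a zero of $\Phi_1$ with $\sigma_0<0$. By \eqref{alt} with $k=2m$, the corresponding solution $u^T$ satisfies
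\begin{equation}\label{pattern}
\begin{array}{l}
u^T(t)-y_b(t-T)\hbox{ has at most $2m$ zeros for }t\ge T/2,\\[2pt]
\{u^T(T)>b\}=\{V(\tau)>b\}=\bigcup_j(\xi_{2j-1},\xi_{2j}).
\end{array}
\end{equation}

These intervals have length less than $1$. By \eqref{invade}, the assumption of Lemma~\ref{bound} therefore holds up to time $T-s(1)$. In particular $u_0^T=\alpha$ near $\pm\infty$. The $H^1$ norm of $u^T-\alpha$ grows at most like $e^{Mt}$, so $H(u^T(t))\le C$ for $1\le t\le T$. The constant $C$ does not depend on $T$, $\tau$ or $b$.

Let $\tilde V$ be any limit of $u^T(T+\cdot,x_T+\cdot)$ along a sequence $T\to+\infty$. Then $\tilde V\in\cF$, with the bound $C$, and $\tilde V(t)-y_b(t)$ changes sign at most $2m$ times for each $t$. Since $y_b(-\infty)=0$, Lemma~\ref{structure} gives
\begin{equation}\label{upper}
m(\tilde V)\le m,\qquad E(\tilde V(t))\le mE_0\ \hbox{ for }t\le0.
\end{equation}

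\step{Step 3: identification of the limit}
We claim that, for one of the pairs in \eqref{pairs}, every such limit with $x_T=0$ equals $V(\tau+\cdot,\cdot)$. Otherwise, for each $n$ there is a limit $\tilde V_n$ which differs from $V_n=V(\tau_n+\cdot,\cdot)$.

By \eqref{pattern}, $\tilde V_n(0)=b_n$ at the points $\xi_j^n$, and $\tilde V_n(0)\le b_n<q$ outside $m$ intervals whose lengths tend to $0$. The energy density of $\tilde V_n(0)$ is thus nonnegative, except on a set which contributes $o(1)$. The distances between these intervals tend to $+\infty$. By the bound on $H$, the function $\tilde V_n(0)$ comes down to $\alpha+o(1)$ between any two of them, and it tends to $\alpha$ at $\pm\infty$. Hence
$$E(\tilde V_n(0))\ge2m\int_{\alpha+o(1)}^{b_n}\sqrt{2W}-o(1)=mE_0-o(1).$$
By \eqref{energy} and \eqref{upper}, the sequence $(\tilde V_n)$ is quiet.

The limit of $\tilde V_n(0,\xi_{2j}^n+\cdot)$ is an element of $\cS$ equal to $q$ at $0$, so it is $Q$. Along points which move infinitely far from all the $\xi_j^n$, the limit is $\alpha$, because one more pulse would give $E(\tilde V_n(0))\ge(m+1)E_0-o(1)$. The same description holds for $V_n(0)$. Assumption (a) of Lemma~\ref{rigid} is therefore satisfied. So is assumption (b), with the zeros $\xi^n_{2j-1}$ and $\xi^n_{2j}$. Thus $\tilde V_n\equiv V_n$ for $n$ large, which is a contradiction.

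\step{Step 4: conclusion}
Fix the pair given by Step 3, so that $u^T(T+\cdot,\cdot)\to V(\tau+\cdot,\cdot)$. Let $\tilde V$ be a limit as in Step 2, now with $|x_T|\to+\infty$. Suppose that $m(\tilde V)\ge1$. For $t$ negative enough, $\tilde V(t)-y_b(t)$ changes sign at least twice, and $V(\tau+t)-y_b(t)$ changes sign $2m$ times. Then $u^T(T+t)-y_b(t)$ has at least $2m+2$ zeros for some large $T$, contrary to \eqref{pattern}. Hence $\tilde V\equiv\alpha$.

It follows that $u^T(T)\to V(\tau)$ uniformly in $\R$. By \eqref{lip}, $u^T(T+t)\to V(\tau+t)$ uniformly in $\R$ for each $t\ge0$. Since $V$ dies out, so does $u^T$ for $T$ large, and $u_0^T$ is admissible. Finally, $u^T(T-\tau)\to V(0)$ uniformly, which proves the lemma with $T-\tau$ in place of $T$.\fin

\end{document}
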